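\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmdef}[theorem]{Theorem-Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\newenvironment{property}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Property #1.}]}{\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\I}{\mathbf{I}_*}
\newcommand{\act}{\ltimes}
\newcommand{\HR}{\mathrm{HR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}
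\title{Positivity for Kazhdan-Lusztig theory on twisted involutions:\\ a short proof of the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(W,S)$ be a Coxeter system with an involution preserving $S$. Lusztig and Vogan attached to these data a Hecke algebra module with a canonical basis indexed by twisted involutions. Marberg studied four conjectural properties of this basis, concerning nonnegativity, monotonicity and unimodality. With extensive machine computation he established the first for all finite Coxeter groups and the others for finite groups of small rank. We prove all four for every Coxeter system, starting from the untwisted theory of Soergel bimodules. The proof consists of a trace computation in rank one and an extension of the relative hard Lefschetz theorem from two tensor factors to three.
\end{abstract}

\setcounter{tocdepth}{2}
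\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $(W,S)$ be a Coxeter system, and let $w\mapsto w^*$ be an automorphism of $W$ which preserves $S$ and whose square is the identity. Lusztig and Vogan \cite{L,LV1} associate a polynomial $P^\sigma_{y,w}$ to each pair of elements of $\I=\{w\in W: w^*=w^{-1}\}$. The coefficients of a Kazhdan-Lusztig polynomial $P_{y,w}$ are dimensions of vector spaces, and those of $P^\sigma_{y,w}$ should be thought of as traces of an involution on the same spaces. Half the sum and half the difference then measure the two eigenspaces, and ought to inherit the good behavior of $P_{y,w}$. The same goes for structure constants.

Marberg \cite{M} makes this expectation precise in four properties, the first due to Lusztig, and proves them in a range of finite cases. Here we give one argument covering all cases. Sections \ref{kl-sect} to \ref{prop-sect} contain the definitions, and Section \ref{outline-sect} states the result and compares its proof with earlier work.

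\subsection{Kazhdan-Lusztig theory}\label{kl-sect}

We use the notation of \cite{M}:
\begin{itemize}
\item $\ell$ is the length function and $\leq$ is the Bruhat order of $(W,S)$.
\item $\cA=\ZZ[v,v^{-1}]$ and $q=v^2$. For $f\in\cA$ we put $\overline f(v)=f(v^{-1})$.
\item $\cH_q$ is the Hecke algebra over $\cA$, with standard basis $(t_w)_{w\in W}$ and quadratic relations $(t_s+1)(t_s-q)=0$ for $s\in S$.
\end{itemize}
The Kazhdan-Lusztig basis \cite{KL} consists of the elements $c_w=v^{-\ell(w)}\sum_{y}P_{y,w}t_y$. Here $P_{y,w}\in\ZZ[q]$ has degree at most $\frac12(\ell(w)-\ell(y)-1)$ if $y<w$, and equals $\delta_{y,w}$ otherwise. For $s\in S$ one has
\begin{equation}\label{kl-mult}
c_sc_w=(v+v^{-1})c_w\ \text{ if }sw<w,\qquad c_sc_w\in c_{sw}+\sum_{z<w}\ZZ c_z\ \text{ if }sw>w.
\end{equation}

\subsection{Twisted Kazhdan-Lusztig theory}

Let $\cH_{q^2}$ be the Hecke algebra over $\cA$ with standard basis $(T_w)_{w\in W}$ and quadratic relations $(T_s+1)(T_s-q^2)=0$. Let $\psi:\cH_q\to\cH_{q^2}$ be the ring homomorphism with $\psi(v)=v^2$ and $\psi(t_w)=T_w$. The elements $C_w=\psi(c_w)$ are fixed by the usual bar operator of $\cH_{q^2}$, and $C_s=q^{-1}(T_s+1)$.

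\begin{notation}
Put $x^\dagger=(x^*)^{-1}$ for $x\in W$. For $s\in S$ and $y\in\I$, put $s\act y=sy$ if $sy=ys^*$, and $s\act y=sys^*$ otherwise. The map $y\mapsto s\act y$ is an involution of $\I$. It changes the length by one in the first case and by two in the second.
\end{notation}

\begin{thmdef}[Lusztig and Vogan \cite{LV1}; Lusztig \cite{L}]\label{lv-def}
Let $\cM_{q^2}$ be the free $\cA$-module on symbols $(a_y)_{y\in\I}$.
\begin{enumerate}
\item[(a)] There is a unique action of $\cH_{q^2}$ on $\cM_{q^2}$ such that, whenever $s\in S$ and $y_0<y_1=s\act y_0$ in $\I$,
\begin{equation}\label{rule}
C_sa_{y_i}=\kappa_i\,(a_{y_0}+a_{y_1}),\qquad
(\kappa_0,\kappa_1)=\begin{cases}(q^{-1},\ q)&\text{if }sy_0\neq y_0s^*\\ (1+q^{-1},\ q-1)&\text{if }sy_0=y_0s^*.\end{cases}
\end{equation}
\item[(b)] There is a unique additive involution $m\mapsto\overline m$ of $\cM_{q^2}$ which fixes $a_1$ and satisfies $\overline{hm}=\overline h\,\overline m$ for $h\in\cH_{q^2}$.
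\item[(c)] For $w\in\I$, this involution fixes exactly one element $A_w=v^{-\ell(w)}\sum_{y\in\I}P^\sigma_{y,w}a_y$ in which $P^\sigma_{y,w}\in\ZZ[q]$ has degree at most $\frac12(\ell(w)-\ell(y)-1)$ if $y<w$, and equals $\delta_{y,w}$ otherwise.
\end{enumerate}
\end{thmdef}

\subsection{Positivity properties}\label{prop-sect}

For $x\in W$ and $y\in\I$, expand
\[
c_xc_yc_{x^\dagger}=\sum_{z\in W}\widetilde h_{x,y;z}\,c_z\qquad\text{and}\qquad C_xA_y=\sum_{z\in\I}h^\sigma_{x,y;z}\,A_z.
\]
Set $P^\pm_{y,w}=\frac12(P_{y,w}\pm P^\sigma_{y,w})$ and $h^\pm_{x,y;z}=\frac12(\widetilde h_{x,y;z}\pm h^\sigma_{x,y;z})$. Each of the following statements is meant for both signs, all $x\in W$, and all $y,z,w\in\I$.

\begin{property}{A$'$} No coefficient of $P^\pm_{y,w}$ is negative.\end{property}
\begin{property}{B$'$} If $y\leq z$, then no coefficient of $P^\pm_{y,w}-P^\pm_{z,w}$ is negative.\end{property}
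\begin{property}{C$'$} No coefficient of $h^\pm_{x,y;z}$ is negative.\end{property}
\begin{property}{D$'$} If $h^\pm_{x,y;z}$ is nonzero of degree $d$ in $v$, then $v^dh^\pm_{x,y;z}$ is a polynomial in $q$ whose sequence of coefficients is nonnegative and unimodal.\end{property}

\subsection{Outline of main results}\label{outline-sect}

The main theorem of \cite{M} (Theorem 1.9 there) gives Property A$'$ for finite $W$. When the irreducible factors of $W$ are finite, it also gives B$'$ if their ranks are at most $6$, and C$'$ and D$'$ if their ranks lie in $\{1,3,4,5\}$. Its proof combines a reduction to irreducible systems, the geometry of \cite{LV1}, an induction for dihedral groups, and computer calculations which take about ten days in type $H_4$. We use none of these, and obtain the whole of \cite[Conjecture 1.7]{M}.

\begin{theorem}\label{main}
Every triple $(W,S,*)$ has Properties A$'$, B$'$, C$'$ and D$'$.
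\end{theorem}

Beyond the definitions above, the results we quote concern ordinary Soergel bimodules and do not involve $*$. They are due to Soergel \cite{So} and to Elias and Williamson \cite{EW1,EW2}, and are stated in Section \ref{facts-sect}.

The closest earlier work is the paper \cite{LV2} of Lusztig and Vogan. They realize $\cM_{q^2}$ by Soergel bimodules with an involution and derive Property A$'$ for arbitrary $W$; Property C$'$ can be read off from the same construction. We adopt their framework \cite[\S3]{LV2} in Section \ref{trace-sect}, proving what we need of it. The hard part of their argument is to recover the rule \eqref{rule}. Sections 4 and 5 of their paper compute one of its coefficients, by separate methods in the two cases, and the other coefficient is then found indirectly. Our simplification is to take graded traces on whole bimodules, without first reducing to finite-dimensional quotients. All four coefficients then follow from the single identity \eqref{key}.

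For Property B$'$ we use surjections between stalks, an idea of Braden and MacPherson \cite{BM}. Their sheaves were related to bimodules by Fiebig \cite{F}, and Plaza \cite{P} proved untwisted monotonicity for all $W$ in another way.

Property D$'$ requires the relative hard Lefschetz theorem for three tensor factors. Elias and Williamson prove this theorem for two factors and conjecture it for any number \cite[Conjecture 3.4]{EW2}. In Section \ref{three-sect} we deduce the case of three factors from the case of two. The tools, a factorization of the Lefschetz operator and a limit argument, come from \cite{dCM,EW1,EW2,Wi}, and are applied in \cite{EW2} to triple products with a simple reflection in the middle. The point here is that both parts of the operator factor through the outer tensor factors, so the middle one may be arbitrary. We know of no earlier general proof of this case, or of Properties B$'$ and D$'$.

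\section{Facts about Soergel bimodules}\label{facts-sect}

Any finite subset of $W$ lies in a $*$-stable standard parabolic subgroup of finite rank, and passing to that subgroup does not change our polynomials. We therefore assume that $S$ is finite.

Let $\fh$ be the representation of $W$ used in \cite{So,EW1,EW2}. It is a real vector space of least dimension with linearly independent coroots $\alpha_s^\vee\in\fh$ and linearly independent roots $\alpha_s:\fh\to\RR$ such that $\alpha_s(\alpha_t^\vee)=-2\cos(\pi/m_{st})$, where $m_{st}$ is the order of $st$. Concretely, let $E$ have basis $(\alpha_s^\vee)_{s\in S}$, and let $E_0\subset E$ be the kernel of this symmetric matrix. Choose a $*$-equivariant projection $p:E\to E_0$, and take $\fh=E\oplus\Hom_\RR(E_0,\RR)$ with $\alpha_s(\xi)=\xi(p\alpha_s^\vee)$ on the second summand. Then $*$ acts on $\fh$.

Let $R$ be the ring of polynomial functions on $\fh$, with linear forms in degree $2$, and let $R_+$ be its ideal of positive degree. We have $\alpha_s^*=\alpha_{s^*}$ and $(wf)^*=w^*f^*$ for $f\in R$. Fix a linear form $\rho$ with $\rho(\alpha_s^\vee)>0$ for all $s$. Replacing it by $\rho+\rho^*$, we assume $\rho^*=\rho$. Recall that $R=R^s\oplus\alpha_sR^s$ is a Frobenius extension of the invariant ring $R^s$, with trace $\partial_s(f)=(f-sf)/\alpha_s$.

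\begin{notation}
For a graded vector space $U$, put $U(1)^i=U^{i+1}$ and $\dim_vU=\sum_i(\dim U^i)v^i$. If $U$ has an involution of degree $0$, we write $U^\pm$ for its eigenspaces and put $\tr_vU=\dim_vU^+-\dim_vU^-$. These are Laurent series in general. Bimodules are graded $R$-bimodules, $MN$ means $M\otimes_RN$, and $\Hom(M,N)$ is the graded space of bimodule maps of all degrees.
\end{notation}

\subsection{Stalks}

Let $B_s=R\otimes_{R^s}R(1)$. \emph{Soergel bimodules} are the finite direct sums of shifts of summands of products $B_{s_1}\cdots B_{s_k}$. Up to shift, the indecomposable ones are the bimodules $B_w$ for $w\in W$. Here $B_w$ is the unique indecomposable summand of the product along a reduced word for $w$ which occurs in no shift of a shorter product.

Let $R_y$ be the left module $R$ on which $f\in R$ acts from the right as multiplication by $yf$. Then $R_xR_y\cong R_{xy}$, and $\Hom(R_x,R_y)=0$ for $x\neq y$. There are exact sequences
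\begin{equation}\label{ses}
0\to R(-2)\to R\otimes_{R^s}R\to R_s\to0,\qquad 0\to R_s(-2)\to R\otimes_{R^s}R\to R\to0.
\end{equation}
A \emph{standard filtration} of a bimodule $N$ is a chain $0=N_{-1}\subset N_0\subset\dots\subset N_k=N$ in which each layer $N_i/N_{i-1}$ is a finite direct sum of shifts of bimodules $R_y$ with $\ell(y)=i$. There is at most one such filtration, by the vanishing just noted.

The \emph{stalk} $M^y$ of a Soergel bimodule $M$ is its quotient by the common kernel of all bimodule maps $M\to R_y$. We put $F_y(M)=M^y/R_+M^y$.

\begin{theorem}[Soergel \cite{So}; Elias and Williamson \cite{EW1}]\label{soergel}
Let $M$ be a Soergel bimodule.
\begin{enumerate}
\item[(a)] The split Grothendieck ring of Soergel bimodules is identified with $\cH_q$ by $[B_w(-i)]=v^ic_w$. The space $\Hom(B_x,B_y)$ vanishes in negative degrees and has dimension $\delta_{x,y}$ in degree $0$.
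\item[(b)] $M^y$ is a finite direct sum of shifts of $R_y$, and $\dim_vF_y(B_w)=v^{-\ell(w)}P_{y,w}$.
\item[(c)] If $N$ has a standard filtration, then each map $\Hom(M,N_i)\to\Hom(M,N_i/N_{i-1})$ is onto.
\end{enumerate}
\end{theorem}

For (a) and (b), see \cite[Theorems 1.10, 5.3, 5.15 and \S6]{So} and \cite[Theorem 1.1]{EW1}. By left exactness, (c) amounts to $\dim_v\Hom(M,N)=\sum_i\dim_v\Hom(M,N_i/N_{i-1})$, which is part of Soergel's formula \cite[Theorem 5.15]{So}.

\begin{lemma}\label{mono}
Let $M$ be a Soergel bimodule, and let $K_y$ be the kernel of the quotient map $M\to F_y(M)$. If $y\leq z$ in $W$, then $K_y\subset K_z$.
\end{lemma}

\begin{proof}
By Theorem \ref{soergel}(b), $K_y$ consists of the elements which every map $M\to R_y$ sends into $R_+$. We may assume that $z=ty>y$ for a reflection $t$, with root $\alpha$. The bimodule
\[N=\{(f,g)\in R_y\oplus R_z: f\equiv g \bmod \alpha\}\]
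has a standard filtration with submodule $\alpha R_y$ and quotient $R_z$. By Theorem \ref{soergel}(c), any map $h:M\to R_z$ lifts to a map $(h',h):M\to N$. For $m\in K_y$ we get $h(m)\in h'(m)+\alpha R\subset R_+$.
\end{proof}

\subsection{Multiplicity spaces}\label{mult-sect}

The following constructions are taken from \cite[\S2]{EW2}. Decompose a Soergel bimodule as $M=\bigoplus_iM_i$, where $M_i$ is a sum of bimodules of the form $B_z(-i)$. By Theorem \ref{soergel}(a), the \emph{perverse filtration} $\tau_iM=\bigoplus_{j\leq i}M_j$ is independent of choices, and a map of degree $k$ sends $\tau_i$ into $\tau_{i+k}$. The associated graded bimodule is canonically
\[\gr M=\bigoplus_{z\in W}V_z(M)\otimes_\RR B_z\]
for graded vector spaces $V_z(M)$, so that $[M]=\sum_z\dim_vV_z(M)\,c_z$. A map $M\to N$ of degree $k$ induces, functorially, a map $V_z(M)\to V_z(N)$ of degree $k$, which we denote by the same letter. Left or right multiplication by a linear form preserves each $\tau_iM$, and hence induces zero.

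A \emph{polarization} of $M$ is a symmetric pairing $M\times M\to R$ of degree $0$ which satisfies $\langle fm,m'\rangle=\langle m,fm'\rangle$ and $\langle mf,m'\rangle=\langle m,m'\rangle f$, and which identifies $M$ with its dual as a right $R$-module. Each $B_w$ is polarized by its \emph{intersection form}. On $R$ this is multiplication, and on $B_s$ it is $\langle f\otimes g,f'\otimes g'\rangle=\partial_s(ff')gg'$. Products are polarized by
\[\langle m\otimes n,m'\otimes n'\rangle=\big\langle\langle m,m'\rangle n,\,n'\big\rangle.\]
We write $d^\top$ for the adjoint of a map $d$. Taking adjoints commutes with tensoring by an identity map on either side.

A polarization satisfies $\langle\tau_iM,\tau_jM\rangle=0$ for $i+j<0$. It therefore induces a polarization of $\gr M$, pairing the $i$th layer with the $(-i)$th. This is the orthogonal sum over $z$ of the products of the intersection form of $B_z$ with a nondegenerate symmetric form $(\,,)$ on $V_z(M)$. Adjoint maps induce adjoint maps for these forms.

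\subsection{Hodge-Riemann relations}

Let $V$ be a finite-dimensional graded real vector space with a nondegenerate symmetric form of degree $0$ and a self-adjoint operator $L$ of degree $2$. We say that $(V,L)$ satisfies $\HR(n)$ if $V$ lives in degrees congruent to $n$ modulo $2$ and
\[(-1)^{(n-k)/2}\,(\xi,L^k\xi)>0\qquad\text{whenever }k\geq0,\quad 0\neq\xi\in V^{-k},\quad L^{k+1}\xi=0.\]
This implies the \emph{hard Lefschetz} property, that each $L^k:V^{-k}\to V^k$ is bijective. We use two standard facts of linear algebra.
\begin{itemize}
\item Orthogonal sums preserve $\HR(n)$. If $(V,L)$ and $(V',L')$ satisfy $\HR(n)$ and $\HR(n')$, then $(V\otimes V',L\otimes1+1\otimes L')$ satisfies $\HR(n+n')$.
\item $\HR(n)$ is an open condition on the form and the operator. If hard Lefschetz holds throughout a connected continuous family and $\HR(n)$ holds for one member, then it holds for all members.
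\end{itemize}

\begin{theorem}[Elias and Williamson {\cite[Theorem 3.3]{EW2}}]\label{two}
Let $x,y,z\in W$, and let $\eta$ be the endomorphism $m\otimes m'\mapsto m\rho\otimes m'$ of $B_xB_y$. Then $(V_z(B_xB_y),\eta)$ satisfies $\HR(\ell(x)+\ell(y)-\ell(z))$.
\end{theorem}

\section{Reduction to the case of two factors}\label{three-sect}

On a product of three bimodules, let $L_1$ be multiplication by $\rho$ between the first two factors, and let $L_2$ be multiplication by $\rho$ between the last two. Both are self-adjoint. Two lemmas prepare the extension of Theorem \ref{two} to these operators. The first is a form of a factorization which \cite{EW1,EW2,Wi} obtain from Rouquier complexes; we prove it directly.

\begin{lemma}\label{factor}
Let $x\in W$, and let $\lambda$ be a linear form which is positive on every positive coroot that $x$ makes negative. Then the endomorphism $D_x:m\mapsto m\lambda-(x\lambda)m$ of $B_x$ is a finite sum
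\[D_x=\sum_j(-1)^{k_j}\,d_j^\top d_j,\]
where $d_j:B_x\to B_{u_j}$ has degree $1$, and $\ell(x)-\ell(u_j)=2k_j+1$ for an integer $k_j\geq0$.
\end{lemma}

\begin{proof}
If $su>u$, then the spaces $V_z(B_sB_u)$ live in degree $0$ by \eqref{kl-mult}. Theorem \ref{two} then shows that $B_sB_u$ is an orthogonal sum of bimodules $B_z$ with $\ell(z)\leq\ell(u)+1$, each carrying $(-1)^{(\ell(u)+1-\ell(z))/2}$ times its intersection form.

We induct on $\ell(x)$, starting from $D_1=0$. Write $x=sx'>x'$, and choose an isometric embedding $\iota:B_x\to B_sB_{x'}$. The hypothesis on $\lambda$ holds for $x'$, and $\gamma=(x'\lambda)(\alpha_s^\vee)$ is positive. The multiplication map $\mu:B_s\to R$ has $\mu^\top(1)=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$. Hence
\[m\nu-(s\nu)m=\nu(\alpha_s^\vee)\,\mu^\top\mu(m)\]
for $m\in B_s$ and every linear form $\nu$; it suffices to check this when $m=1\otimes1$ and $\nu$ is $\alpha_s$ or $s$-invariant. Taking $\nu=x'\lambda$, we find that the endomorphism $m\mapsto m\lambda-(x\lambda)m$ of $B_sB_{x'}$ equals $\gamma\,\mu^\top\mu\otimes1+1\otimes D_{x'}$. Write $D_{x'}=\sum_j(-1)^{k_j}d_j^\top d_j$ by induction. Since $\iota^\top\iota=1$,
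\[D_x=e^\top e+\sum_j(-1)^{k_j}e_j^\top e_j,\qquad e=\sqrt\gamma\,(\mu\otimes1)\iota,\qquad e_j=(1\otimes d_j)\iota.\]
The map $e$ has target $B_{x'}$, so the first term has the required form. The map $e_j$ has target $B_sB_{u_j}$.

If $su_j>u_j$, split $e_j$ into components along the orthogonal decomposition above. A component with target $B_z$ has $\ell(z)<\ell(x)$, and the exponent of its sign is $k_j+\frac12(\ell(u_j)+1-\ell(z))=\frac12(\ell(x)-1-\ell(z))$, as required.

If $su_j<u_j$, then $B_sB_{u_j}\cong B_{u_j}(1)\oplus B_{u_j}(-1)$. The second component of $e_j$ is a map $B_x\to B_{u_j}$ of degree $0$, so it vanishes. Thus $e_j$ takes values in $\tau_{-1}(B_sB_{u_j})$, where the form is zero, and $e_j^\top e_j=0$.
\end{proof}

For the rest of this section, given $x,y,w,z\in W$, we write
\[V=V_z(B_xB_yB_w)\qquad\text{and}\qquad n=\ell(x)+\ell(y)+\ell(w)-\ell(z).\]

\begin{lemma}\label{limit}
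The pair $(V,t^2L_1+L_2)$ satisfies $\HR(n)$ for all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
Decompose $M=B_xB_y=\bigoplus_iM_i$ as in Section \ref{mult-sect}, thereby identifying $M$ with $\gr M$. Let $g_t$ be the bimodule automorphism which is $t^i$ on $M_i$, and put
\[\langle m,m'\rangle_t=\langle g_tm,g_tm'\rangle,\qquad \eta_t=t^2g_t^{-1}\eta g_t.\]
This multiplies the pairing of $M_i$ with $M_j$ by $t^{i+j}$, and the component $M_i\to M_j$ of $\eta$ by $t^{i+2-j}$. Only nonnegative exponents occur on nonzero terms. So both families extend polynomially to $t=0$, where they give the induced form and operator on $\gr M$.

Now equip $V=V_z(MB_w)$ with the form coming from $\langle\,,\rangle_t$ and the operator $\eta_t\otimes1+L_2$. At $t=0$ we obtain the orthogonal sum of tensor products
\[\bigoplus_{u\in W}V_u(B_xB_y)\otimes V_z(B_uB_w)\]
with the operator $\eta\otimes1+1\otimes\eta$. This satisfies $\HR(n)$ by Theorem \ref{two}, so $\HR(n)$ holds for small $t$. For $t>0$, the map $g_t\otimes1$ commutes with $L_2$ and carries our form and operator to the original form and $t^2L_1+L_2$.
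\end{proof}

\begin{theorem}\label{three}
For all real $a,b>0$, the pair $(V,aL_1+bL_2)$ satisfies $\HR(n)$.
\end{theorem}

\begin{proof}
We induct on $\ell(x)+\ell(w)$. By Lemma \ref{limit} and continuity, it is enough to prove hard Lefschetz for every $L=aL_1+bL_2$. Since $\dim V^{-k}=\dim V^k$, we must show that if $k\geq1$ and $\xi\in V^{-k}$ has $L^k\xi=0$, then $\xi=0$.

Apply Lemma \ref{factor} to $(x,\rho)$ and to $(w,-w^{-1}\rho)$. This factors the operators $m\mapsto m\rho-(x\rho)m$ on $B_x$ and $m\mapsto\rho m-m(w^{-1}\rho)$ on $B_w$. Multiplication by a linear form at either end of $B_xB_yB_w$ induces zero on $V$. So on $V$ we have
\begin{equation}\label{L12}
L_1=\sum_{j\in J_1}(-1)^{k_j}d_j^\top d_j,\qquad L_2=\sum_{j\in J_2}(-1)^{k_j}d_j^\top d_j,
\end{equation}
where $d_j$ maps $V$ to $V_z(B_{u_j}B_yB_w)$ if $j\in J_1$, and to $V_z(B_xB_yB_{u_j})$ if $j\in J_2$. (When $x=w=1$ the sums are empty.) Each $d_j$ comes from a bimodule map on one factor, so it commutes with $L$. By induction its target satisfies $\HR(n-2k_j-1)$.

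The vector $d_j\xi$ has degree $-(k-1)$ and is killed by $L^k$. Therefore the number
\[Q_j=(-1)^{(n-k)/2+k_j}\,(d_j\xi,L^{k-1}d_j\xi)\]
is positive unless $d_j\xi=0$. On the other hand, \eqref{L12} gives
\[a\sum_{j\in J_1}Q_j+b\sum_{j\in J_2}Q_j=\pm(\xi,L^k\xi)=0.\]
So every $d_j\xi$ vanishes, and $L_1\xi=L_2\xi=0$ by \eqref{L12}. Thus $(t^2L_1+L_2)^k\xi=0$ for all $t$, and Lemma \ref{limit} gives $\xi=0$.
\end{proof}

\section{Computations for bimodules with involution}\label{trace-sect}

\subsection{Twisted characters}

The definitions in this subsection follow \cite[\S3]{LV2}. For a bimodule $B$, let $B^\dagger=\{b^\dagger:b\in B\}$ be a copy of the graded space $B$, made into a bimodule by $fb^\dagger g=(g^*bf^*)^\dagger$. This operation reverses products, and we have $R_x^\dagger\cong R_{x^\dagger}$ and $B_s^\dagger\cong B_{s^*}$. The characterization of $B_x$ then gives $B_x^\dagger\cong B_{x^\dagger}$.

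A \emph{flip} of a bimodule $M$ is a linear involution $\phi$ of degree $0$ with $\phi(fmg)=g^*\phi(m)f^*$. Flips on $M$ and $N$ give an involution $h\mapsto\phi h\phi$ of $\Hom(M,N)$. If $M$ has a flip and $B$ is any bimodule, then
\[B\act M=BMB^\dagger\qquad\text{has the flip}\qquad b\otimes m\otimes c^\dagger\mapsto c\otimes\phi(m)\otimes b^\dagger.\]
For $y\in\I$, the ring automorphism $\theta_y:f\mapsto y(f^*)$ is a flip of $R_y$. We put $r_y=\tr_vR_y$, a power series in $q$ with constant term $1$.

Suppose that $y\in\I$ and that a finite sum $N$ of shifts of $R_y$ has a flip. Choosing a stable graded complement $U$ to $R_+N$, we get an isomorphism $N\cong U\otimes_\RR R_y$ compatible with flips. In particular, a flip of a Soergel bimodule $M$ descends to $M^y$ and $F_y(M)$, and $M^y\cong F_y(M)\otimes_\RR R_y$. Define
\[p_y(M)=\tr_vF_y(M)\qquad\text{and}\qquad\chi(M)=\sum_{y\in\I}p_y(M)\,a_y\in\cM_{q^2}.\]
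For any finite-dimensional graded space $U$ with an involution, we have $\Hom(M,U\otimes R_y)\cong\Hom_\RR(F_y(M),U)\otimes R_y$, and so
\begin{equation}\label{hom-trace}
\tr_v\Hom(M,U\otimes R_y)=\overline{p_y(M)}\cdot\tr_vU\cdot r_y.
\end{equation}

\subsection{Recovering the twisted involution module}

\begin{proposition}\label{rank-one}
If $M$ is a Soergel bimodule with a flip and $s\in S$, then $\chi(B_s\act M)=C_s\chi(M)$.
\end{proposition}

\begin{proof}
Let $y\in\I$, and write $\{y,s\act y\}=\{y_0<y_1\}$. By \eqref{rule} we must show that
\begin{equation}\label{goal}
p_y(B_s\act M)=\kappa_0\,p_{y_0}(M)+\kappa_1\,p_{y_1}(M).
\end{equation}
We have $B_s\act M=R\otimes_{R^s}M\otimes_{R^{s^*}}R\,(2)$, with flip $f\otimes m\otimes g\mapsto g^*\otimes\phi(m)\otimes f^*$. Likewise $B_s\act R_y=N(2)$, where $N=R\otimes_{R^s}R_y\otimes_{R^{s^*}}R$. The maps
\[M\to B_s\act M,\quad m\mapsto1\otimes m\otimes1,\qquad\qquad N(2)\to R_y,\quad f\otimes m\otimes g\mapsto\partial_s(f)\,m\,\partial_{s^*}(g)\]
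have degree $-2$ and commute with flips. By Frobenius reciprocity, composing with them identifies both $\Hom(B_s\act M,R_y)$ and $\Hom(M,N(2))$ with the space of $(R^s,R^{s^*})$-bimodule maps $M\to R_y$. With \eqref{hom-trace}, this gives
\begin{equation}\label{adj}
\overline{p_y(B_s\act M)}\cdot r_y=q^{-1}\tr_v\Hom(M,N).
\end{equation}

The bimodule $N$ has a standard filtration whose nonzero layers, from the bottom up, are
\[
\begin{array}{ll}
R_{y_0}(-4),\quad R_{sy_0}(-2)\oplus R_{y_0s^*}(-2),\quad R_{y_1}&\quad\text{if }sy\neq ys^*,\\[3pt]
R_{y_0}(-2)\oplus R_{y_0}(-4),\quad R_{y_1}\oplus R_{y_1}(-2)&\quad\text{if }sy=ys^*.
\end{array}
\]
To see this, use the first sequence in \eqref{ses} when $y=y_0$ and the second when $y=y_1$. If $sy\neq ys^*$, apply it to both outer factors of $(R\otimes_{R^s}R)R_y(R\otimes_{R^{s^*}}R)$ and take the tensor product filtration. If $sy=ys^*$, then $R_y\otimes_{R^{s^*}}R\cong R\otimes_{R^s}R_y$, so $N$ is the sum of $R\otimes_{R^s}R_y$ and its shift by $(-2)$; apply the sequence to each summand.

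Being unique, the standard filtration is stable under the flip. Write its bottom and top layers as $U_0\otimes R_{y_0}$ and $U_1\otimes R_{y_1}$, and put $u_i=\tr_vU_i$. If there is a middle layer, the flip exchanges its two summands, so it contributes nothing to traces. Theorem \ref{soergel}(c) and \eqref{hom-trace} now give
\begin{equation}\label{layers}
\tr_v\Hom(M,N)=\overline{p_{y_0}(M)}\,u_0r_{y_0}+\overline{p_{y_1}(M)}\,u_1r_{y_1}.
\end{equation}

To find $u_0$ and $u_1$, we compute $\tr_vN$ in two ways. As a vector space, $N$ is the direct sum of the four subspaces $\alpha_s^i\otimes R_y\otimes\alpha_{s^*}^j$ with $i,j\in\{0,1\}$. The flip exchanges the two with $i\neq j$, and acts by $\theta_y$ on the other two. Hence
\begin{equation}\label{key}
(1+q^2)\,r_y=u_0r_{y_0}+u_1r_{y_1}.
\end{equation}

Suppose $sy\neq ys^*$. Then $\theta_{y_1}=s\theta_{y_0}s$, so $r_{y_0}=r_{y_1}$. Since $u_0=\pm q^2$ and $u_1=\pm1$, equation \eqref{key} forces $u_0=q^2$ and $u_1=1$.

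Suppose $sy=ys^*$. Then $\theta_{y_1}=s\theta_{y_0}=\theta_{y_0}s$, and $\theta_{y_0}(\alpha_s)=y_0\alpha_{s^*}=\alpha_s$ because $y_0s^*=sy_0>y_0$. So $\theta_{y_0}$ and $\theta_{y_1}$ act on $\alpha_s$ by $+1$ and $-1$, and restrict to the same automorphism of the complementary space of $s$-invariant linear forms. It follows that $(1-q)r_{y_0}=(1+q)r_{y_1}$. Thus \eqref{key} reads
\[(1+q^2)(1\pm q)=(1+q)u_0+(1-q)u_1,\]
with the upper sign when $y=y_0$. Here $u_0\in\ZZ q+\ZZ q^2$ and $u_1\in\ZZ+\ZZ q$. Evaluating at $q=0$ and $q=-1$ gives $u_1=1\pm q$, and then $u_0=q(1\pm q)$. Therefore $u_0r_{y_0}=(q+q^2)r_y$ and $u_1r_{y_1}=(1-q)r_y$.

In both cases $u_ir_{y_i}=q\,\overline{\kappa_i}\,r_y$. Substituting this into \eqref{layers} and \eqref{adj} proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{action}
If $M$ is a Soergel bimodule with a flip and $x\in W$, then $\chi(B_x\act M)=C_x\chi(M)$.
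\end{corollary}

\begin{proof}
We show that $\chi(B\act M)=\psi([B])\chi(M)$ for every Soergel bimodule $B$. Both sides are additive in $B$, since the flip exchanges the two cross terms of $(B\oplus B')\act M$. Both are multiplied by $v^2$ when $B$ is replaced by $B(-1)$. As $(BB')\act M\cong B\act(B'\act M)$, Proposition \ref{rank-one} shows that they agree on the products $B_{s_1}\cdots B_{s_k}$. The shifts of these products span the Grothendieck group.
\end{proof}

\subsection{Canonical bases and eigenspaces}

Let $w\in\I$. Since $B_w^\dagger\cong B_w$, there is a linear bijection $\phi_w$ of $B_w$ of degree $0$ with $\phi_w(fmg)=g^*\phi_w(m)f^*$. Rescale it to act as the identity on the line $F_w(B_w)$. Its square is a scalar by Theorem \ref{soergel}(a), hence is $1$. We always give $B_w$ this flip.

\begin{lemma}\label{eigen}
Let $x\in W$ and $y\in\I$, and put $M=B_x\act B_y$. The spaces $V_z(M)$ for $z\in\I$ have involutions with the following properties.
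\begin{enumerate}
\item[(a)] $C_x\chi(B_y)=\sum_{z\in\I}\tr_vV_z(M)\cdot\chi(B_z)$.
\item[(b)] Each eigenspace $V_z(M)^\pm$ lives in degrees of one parity and has an operator with the hard Lefschetz property. In particular, $\tr_vV_z(M)$ is bar invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
The flip of $M$ takes a summand isomorphic to $B_z(-i)$ to one isomorphic to $B_{z^\dagger}(-i)$. So it preserves the perverse filtration, and on $\gr M$ it sends $V_z(M)\otimes B_z$ to $V_{z^\dagger}(M)\otimes B_{z^\dagger}$. For $z\in\I$ it acts on this summand as $\sigma\otimes\phi_z$ for an involution $\sigma$ of $V_z(M)$, because the degree $0$ endomorphisms of $B_z$ are scalars.

The perverse filtration is split and the functors $F_u$ are additive, so $\chi(M)=\chi(\gr M)$. The summands with $z\notin\I$ are exchanged in pairs and contribute nothing. Part (a) now follows from Corollary \ref{action}.

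Since $\rho^*=\rho$, conjugation by the flip exchanges the operators $L_1$ and $L_2$ on $M\cong B_xB_yB_{x^\dagger}$. Hence $L_1+L_2$ commutes with $\sigma$, and part (b) follows from Theorem \ref{three}.
\end{proof}

\begin{proposition}\label{basis}
For every $w\in\I$ we have $\chi(B_w)=A_w$.
\end{proposition}

\begin{proof}
By Theorem \ref{soergel}(b), the coefficients of $v^{\ell(w)}p_y(B_w)$ are bounded in absolute value by those of $P_{y,w}$, and $v^{\ell(w)}p_w(B_w)=1$ by the choice of $\phi_w$. In view of Theorem-Definition \ref{lv-def}(c), it remains to show that $\chi(B_w)$ is bar invariant. We induct on $\ell(w)$, starting from $\chi(R)=a_1$.

Choose $s\in S$ with $y=s\act w<w$. Lemma \ref{eigen} gives $C_sA_y=\sum_zf_z\,\chi(B_z)$ with $\overline{f_z}=f_z$. The set $\{z\in\I:z\leq w\}$ is stable under $z\mapsto s\act z$, since $sw<w$ and $ws^*<w$. So by \eqref{rule}, $C_sA_y$ involves only the $a_z$ with $z\leq w$, and it does involve $a_w$. By triangularity, $f_z=0$ unless $z\leq w$, and $f_w\neq0$. Thus $f_w\chi(B_w)=C_sA_y-\sum_{z<w}f_zA_z$ is bar invariant, and hence so is $\chi(B_w)$.
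\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in W$ and $y,z,w\in\I$. By Theorem \ref{soergel}(b) and Proposition \ref{basis},
\[P^\pm_{y,w}=v^{\ell(w)}\dim_vF_y(B_w)^\pm.\]
This is Property A$'$. If $y\leq z$, then by Lemma \ref{mono} the identity map of $B_w$ induces a surjection $F_y(B_w)\to F_z(B_w)$. It commutes with $\phi_w$, so it is surjective on each eigenspace in each degree. This is Property B$'$.

The space $V_z(B_x\act B_y)$ has graded dimension $\widetilde h_{x,y;z}$ by Theorem \ref{soergel}(a), and graded trace $h^\sigma_{x,y;z}$ by Lemma \ref{eigen}(a) and Proposition \ref{basis}. Therefore
\[h^\pm_{x,y;z}=\dim_vV_z(B_x\act B_y)^\pm,\]
which is Property C$'$. Finally, let $U$ be one of these eigenspaces, nonzero with top degree $d$. By Lemma \ref{eigen}(b), $U$ lives in degrees $-d,-d+2,\dots,d$, and $\dim U^k=\dim U^{-k}\leq\dim U^{-k+2}$ for $k\geq1$. This is Property D$'$.
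\end{proof}

\begin{remark}
The reduction theorem \cite[Theorem 1.8]{M} is covered as well, since its conclusion now holds unconditionally. The untwisted Properties A, B, C and D appearing there follow from Theorem \ref{soergel}, Lemma \ref{mono} and Theorem \ref{two}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} T. Braden and R. MacPherson, From moment graphs to intersection cohomology, \emph{Math. Ann.} \textbf{321} (2001), 533--551.

\bibitem{dCM} M. A. de Cataldo and L. Migliorini, The Hodge theory of algebraic maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{38} (2005), 693--750.

\bibitem{EW1} B. Elias and G. Williamson, The Hodge theory of Soergel bimodules, \emph{Ann. of Math.} \textbf{180} (2014), 1089--1136.

\bibitem{EW2} B. Elias and G. Williamson, Relative hard Lefschetz for Soergel bimodules, \emph{J. Eur. Math. Soc.} \textbf{23} (2021), 2549--2581. Numbering as in arXiv:1607.03271.

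\bibitem{F} P. Fiebig, The combinatorics of Coxeter categories, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 4211--4233.

\bibitem{KL} D. Kazhdan and G. Lusztig, Representations of Coxeter groups and Hecke algebras, \emph{Invent. Math.} \textbf{53} (1979), 165--184.

\bibitem{L} G. Lusztig, A bar operator for involutions in a Coxeter group, \emph{Bull. Inst. Math. Acad. Sinica (N.S.)} \textbf{7} (2012), 355--404.

\bibitem{LV1} G. Lusztig and D. A. Vogan, Jr., Hecke algebras and involutions in Weyl groups, \emph{Bull. Inst. Math. Acad. Sinica (N.S.)} \textbf{7} (2012), 323--354.

\bibitem{LV2} G. Lusztig and D. A. Vogan, Jr., Hecke algebras and involutions in Coxeter groups, in \emph{Representations of Reductive Groups}, Progr. Math. \textbf{312}, Birkh\"auser, 2015. Numbering as in arXiv:1312.3237.

\bibitem{M} E. Marberg, Positivity conjectures for Kazhdan-Lusztig theory on twisted involutions: the finite case, arXiv:1306.2980.

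\bibitem{P} D. Plaza, Graded cellularity and the Monotonicity Conjecture, arXiv:1410.2136.

\bibitem{So} W. Soergel, Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen, \emph{J. Inst. Math. Jussieu} \textbf{6} (2007), 501--525.

\bibitem{Wi} G. Williamson, Local Hodge theory of Soergel bimodules, \emph{Acta Math.} \textbf{217} (2016), 341--404.

\end{thebibliography}

\end{document}
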